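\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Stochastic $k$-Server: A Lookup Table Is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic $k$-server problem, requests are drawn independently from known distributions $P_1,\ldots,P_t$, and the benchmark is the best online algorithm. Dehghani, Ehsani, Hajiaghayi, Liaghat, and Seddighin gave a polynomial-time $3$-approximation on the line and the circle. We give a short, self-contained proof of their theorem. Our algorithm is a lookup table: the positions of the servers depend only on the time and the current request. The table is computed by solving one linear program and rounding every variable down. One argument covers both metrics.

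We also recover their $O(\log n)$-approximation for general $n$-point metrics. For this we use the standard embedding into trees, but no earlier rounding theorem.
\end{abstract}

\section{Introduction}

The $k$-server problem asks how to move $k$ servers in a metric space so that each request of an online sequence is visited when it arrives and the total distance traveled is small. Since its introduction by Manasse, McGeoch, and Sleator~\cite{MMS}, it has mostly been studied against an adversary. In that model no deterministic algorithm has a competitive ratio below $k$. Koutsoupias and Papadimitriou~\cite{KP} achieved $2k-1$, and a recent preprint of Coester, Koutsoupias, and Zbysi\'nski~\cite{CKZ} achieves $k$.

Dehghani, Ehsani, Hajiaghayi, Liaghat, and Seddighin~\cite{DEHLS} showed that the dependence on $k$ disappears when the requests come from known distributions and the comparison is with the best online algorithm. The purpose of this paper is to give a simpler proof of their main theorem.

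\subsection{The Stochastic Model}

The input consists of a metric, the number $k$, and finitely supported distributions $P_1,\ldots,P_t$ on the metric. The algorithm first places its servers free of charge. At step $i$, a request $r_i$ is drawn from $P_i$ independently of the past, and the algorithm must bring a server to it. We write $\OPT$ for the least expected cost of an online algorithm, with no limit on its running time. An online algorithm is an \emph{$\alpha$-approximation} if its expected cost is at most $\alpha\OPT$. All input numbers are rational, and running times may depend polynomially on their bit lengths.

\subsection{Our Results}

Our main contribution is a new proof of the following theorem.

\begin{theorem}[first proven in \cite{DEHLS}]\label{thm:main}
On the line and on the circle, stochastic $k$-server has a deterministic online $3$-approximation whose running time is polynomial in $k$ and the total size of the supports of $P_1,\ldots,P_t$.
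\end{theorem}

The original proof passes from online algorithms to request-oblivious ones, and from those to non-adaptive ones, which serve each request by a round trip. It then relaxes an integer program with placement, movement, and assignment variables, and reads the solution as a fractional algorithm. That algorithm is rounded at random, using the quantile formula for transport on the line, and finally derandomized. The rounding on the circle is quoted from~\cite{Tur}.

We work instead with \emph{tables}, which list one configuration for each time and each possible request. The proof has three steps.
\begin{enumerate}
\item Some table costs at most $3\OPT$. This is one triangle inequality (Lemma~\ref{lem:table}).
\item When configurations are written as cumulative server counts, the cost of a table is a weighted sum of absolute differences, and serving a request is a single difference constraint (Lemma~\ref{lem:counts}).
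\item An optimal solution of such a program stays optimal when it is rounded down (Lemma~\ref{lem:floor}).
\end{enumerate}
No intermediate class of algorithms, separate service cost, or fractional transport problem is needed, and there is nothing to derandomize. The proof treats the circle directly, and it lets the benchmark use points that are never requested. It relies only on linear programming, minimum-cost matching, and the decomposition of a flow into paths.

Tables also give the companion result for general metrics. We prove it in Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[first proven in \cite{DEHLS}]\label{thm:general}
On every $n$-point metric, stochastic $k$-server has a randomized polynomial-time online $O(\log n)$-approximation.
\end{theorem}

\subsection{Further Related Work}

For identically distributed requests, Cogill and Lall~\cite{CL} showed that round trips from optimal $k$-median centers are within a factor $2$ of the best online policy. Christou~\cite{Chr} and Kumar, Levin, Naor, and Panigrahi~\cite{KLNP} recently proved that this policy is $O(\log k)$-competitive against the offline optimum. For time-varying distributions on general metrics, Deng, Li, and Rabani~\cite{DLR} ask whether a constant approximation exists. We do not settle that question.

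Each of our steps has an ancestor. Lemma~\ref{lem:table} compresses two ideas of Dehghani \textit{et al.}~\cite{DEHLS}: staying one step behind the optimal algorithm, and running it on simulated requests. Cumulative counts are a classical tool for matching on the line and the circle; see Werman \textit{et al.}~\cite{WPMK}. The shift in the proof of Lemma~\ref{lem:floor} is, in other coordinates, the rounding that~\cite{DEHLS} uses and attributes to T\"urko\u{g}lu~\cite{Tur}. Averaging over a common shift is a standard way to prove integrality~\cite{BTV}. Fotakis \textit{et al.}~\cite{FKK} showed, by a longer argument, that a fixed shift is optimal for the closely related problem of facility reallocation on the line.

For general metrics we follow~\cite{DEHLS} in embedding into trees. Lemma~\ref{lem:split} is a short version of the balanced rounding of Bansal, Buchbinder, Madry, and Naor~\cite{BBMN}. The idea of making that rounding efficient by using masses that are multiples of $1/m$ is from Coester and Cosson~\cite{CC}. We obtain such masses in a different way, which is available because a table is computed offline.

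\section{Preliminaries}

A \emph{configuration} is a multiset of $k$ points, and it \emph{serves} the points it contains. The distance between two configurations is the cost of a cheapest perfect matching between them. To treat the initial placement like the other steps, we add a dummy request $r_0=*$, with $P_0(*)=1$, which is served by everything. A \emph{history} is a possible value of $(r_0,\ldots,r_i)$, for $0\le i\le t$.

We will represent configurations in several ways, so let $(X,D)$ be any metric space in which it is specified which points serve which requests. A \emph{strategy} $\A$ in $X$ assigns to each history a point of $X$ that serves the last request of that history. Its cost is
\[
\cost(\A)=\sum_{i=1}^t \E\, D\bigl(\A(r_0,\ldots,r_{i-1}),\,\A(r_0,\ldots,r_i)\bigr).
\]
Deterministic online algorithms are exactly the strategies in the space of configurations. It suffices to compare with these, since the coins of a randomized algorithm can be fixed without increasing its expected cost.

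A \emph{table} is a strategy whose value $T(i,r_i)$ depends only on the time and the last request. By independence,
\begin{equation}\label{eq:table}
\cost(T)=\sum_{i=1}^t\sum_{q,r}P_{i-1}(q)\,P_i(r)\,D\bigl(T(i-1,q),\,T(i,r)\bigr).
\end{equation}

We use the following identity twice. For all real $a,b$ and every interval $J$ of length $1$,
\begin{equation}\label{eq:floor}
\int_J\bigl|\floor{a+u}-\floor{b+u}\bigr|\,du=|a-b|.
\end{equation}
Indeed, the difference of the floors has period $1$ and never changes sign, and $\int_0^1\floor{a+u}\,du=a$.

\section{Structure: Tables Lose a Factor of Three}

To turn a strategy into a table, we show it the true current request after a simulated past.

\begin{lemma}\label{lem:table}
For every strategy $\A$ in $X$ there is a table $T$ in $X$ with $\cost(T)\le 3\cost(\A)$.
\end{lemma}
\begin{proof}
Let $s_0,\ldots,s_t$ be an independent copy of the request sequence, and define the random table
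\[
T(i,r)=\A(s_0,\ldots,s_{i-1},r).
\]
Write $T_i=T(i,r_i)$, $S_i=\A(s_0,\ldots,s_i)$, and $c_i=\E\,D(S_{i-1},S_i)$, so that $\cost(\A)=\sum_i c_i$. By independence, $(s_0,\ldots,s_{i-1},r_i)$ has the same law as $(s_0,\ldots,s_i)$. Hence $\E\,D(S_{i-1},T_i)=c_i$. Since $T_0=S_0$, the first step of $T$ has expected cost $c_1$. For $i\ge2$, the triangle inequality along $T_{i-1},S_{i-2},S_{i-1},T_i$ gives
\[
\E\,D(T_{i-1},T_i)\le c_{i-1}+c_{i-1}+c_i .
\]
So the average of $\cost(T)$ over $s$ is at most $3\cost(\A)$, and some choice of $s$ meets this bound.
\end{proof}

\section{Fractional Tables}

In this section the metric is a circle, which we scale to be $\R/\Z$. Let $0\le v_1<\cdots<v_n<1$ be the points that can be requested, and put $v_0=v_n-1$ and $v_{n+1}=v_1+1$. For $0\le j\le n$, \emph{gap $j$} is the interval $(v_j,v_{j+1})$, and $g_j$ is its length. Gaps $0$ and $n$ are the same arc of the circle.

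\subsection{Count Vectors}

A \emph{count vector} is a real vector $x=(x_0,\ldots,x_n)$ with
\[
x_0\le x_1\le\cdots\le x_n=x_0+k.
\]
It \emph{serves} $v_j$ if $x_j-x_{j-1}\ge1$. The distance between two count vectors is
\[
\|x-x'\|=\sum_{j=1}^n g_j\,|x_j-x'_j|.
\]
An integral count vector \emph{describes} the configuration with $x_j-x_{j-1}$ servers at $v_j$, for $1\le j\le n$. The coordinate $x_0$ is left free so that servers can travel around the circle.

\begin{lemma}\label{lem:counts}
\textup{(a)} For every deterministic online algorithm there is a strategy in the space of count vectors that costs no more.

\textup{(b)} The configurations described by integral count vectors $x$ and $x'$ are at distance at most $\|x-x'\|$.
\end{lemma}
\begin{proof}
(a) Unroll the motion of each server onto $\R$, so that a move of length $\delta$ changes its position by $\pm\delta$. To a server at $p\in\R$ assign the vector $\varphi(p)$ whose $j$th coordinate is the average of $\floor{u-p}$ over $u$ in gap $j$. This vector is nondecreasing, and $\varphi_n(p)=\varphi_0(p)+1$. If $p\equiv v_j\pmod 1$, then $\varphi_j(p)-\varphi_{j-1}(p)=1$. So the sum of $\varphi$ over the $k$ servers is a count vector that serves the current request. When a server moves from $p$ to $p'$, by~\eqref{eq:floor} this sum moves by
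\[
\|\varphi(p)-\varphi(p')\|\le\int_{v_1}^{v_1+1}\bigl|\floor{u-p}-\floor{u-p'}\bigr|\,du=|p-p'|.
\]

(b) Let $f=x-x'$, and note that $f_0=f_n$. For $1\le j\le n$, send $f_j$ units of flow across gap $j$, backwards if $f_j<0$. The net outflow at $v_j$ is $f_j-f_{j-1}$, which is the number of servers that $x$ has there minus the number that $x'$ has. Decompose this integral flow into unit paths and cycles, and move one server along each path. This turns the first configuration into the second at cost at most $\sum_{j=1}^n g_j|f_j|$.
\end{proof}

\subsection{Linear Program}

By~\eqref{eq:table}, the following program finds the cheapest table of count vectors. It has a vector $x^{i,r}\in\R^{n+1}$ for each $0\le i\le t$ and each $r$ in the support of $P_i$.
\begin{equation}\tag{LP}\label{lp}
\begin{aligned}
&\text{minimize} && F(x)=\sum_{i=1}^t\sum_{q,r}\sum_{j=1}^n P_{i-1}(q)\,P_i(r)\,g_j\,\bigl|x^{i-1,q}_j-x^{i,r}_j\bigr|\\
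&\text{subject to} && x^{i,r}_j-x^{i,r}_{j-1}\ge \mathbf{1}[v_j=r] \qquad\text{for all } i,r \text{ and } 1\le j\le n,\\
& && x^{i,r}_n-x^{i,r}_0=k \qquad\text{for all } i,r.
\end{aligned}
\end{equation}
With one auxiliary variable for each absolute value, this is a linear program of polynomial size. By Lemmas~\ref{lem:counts}(a) and~\ref{lem:table}, it is feasible and its value is at most $3\OPT$.

\section{From Fractional Tables to Integral Algorithms}

We first finish the proof for the circle and the line, and then turn to general metrics.

\subsection{Rounding Down Is Free on the Circle and the Line}

\begin{lemma}\label{lem:floor}
If $x$ is an optimal solution of~\eqref{lp}, then so is its coordinatewise floor $\floor{x}$.
\end{lemma}
\begin{proof}
For $\theta\in[0,1)$, let $\floor{x+\theta}$ be obtained by adding $\theta$ to every coordinate and rounding down. Each constraint compares a difference of two coordinates with an integer. The map $a\mapsto\floor{a+\theta}$ is nondecreasing and commutes with adding integers, so $\floor{x+\theta}$ is feasible. Hence $F(\floor{x+\theta})\ge F(x)$ for all $\theta$. By~\eqref{eq:floor}, the average of the left side over $\theta$ is $F(x)$, so equality holds for almost all $\theta$. Finally, $\floor{x+\theta}=\floor{x}$ for all sufficiently small $\theta>0$.
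\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the circle, compute an optimal solution $x$ of~\eqref{lp}. At step $i=0,\ldots,t$, occupy the configuration described by $\floor{x^{i,r_i}}$, moving between configurations by cheapest matchings. This takes polynomial time. By Lemmas~\ref{lem:floor} and~\ref{lem:counts}(b), every request is served and the expected cost is at most $F(\floor{x})=F(x)\le3\OPT$.

For the line, wrap it around a circle whose circumference exceeds twice the diameter of the set of possible requests. No distance increases, so $\OPT$ does not increase. Distances between possible requests are unchanged, and our configurations use only these points, so our table has the same cost on the line as on the circle.
\end{proof}

\subsection{Rounding for General Metrics}\label{sec:general}

We use the embedding of Fakcharoenphol, Rao, and Talwar.

\begin{theorem}[\cite{FRT}]\label{thm:frt}
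Given an $n$-point metric $d$, one can sample in polynomial time a rooted tree $H$ with the following properties. Its leaves are the points of the metric, and they all have the same depth. The length $w(v)$ of the edge above a node $v$ depends only on the depth of $v$, and halves from each depth to the next. For all points $p,q$, we have $d(p,q)\le d_H(p,q)$ and $\E\,d_H(p,q)\le O(\log n)\,d(p,q)$.
\end{theorem}

Fix such a tree. A \emph{fractional configuration} $y$ places nonnegative masses of total $k$ on the leaves, and $y(v)$ denotes the mass in the subtree of $v$. It serves a leaf $r$ if $y(r)\ge1$. We use the distance
\[
\|y-y'\|=\sum_{v\ne\text{root}}w(v)\,|y(v)-y'(v)|.
\]
For integral configurations this is the matching distance in $H$: the net flow on each edge is forced, and that flow decomposes into paths. We first compute a good table with a small common denominator.

\begin{lemma}\label{lem:grid}
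Let $\tau$ be the least cost of a table of integral configurations on $H$. In polynomial time one can find a polynomially bounded integer $m$ and a table of cost at most $2\tau$ whose masses are all multiples of $1/m$.
\end{lemma}
\begin{proof}
By~\eqref{eq:table}, the cost of a table $(y^{i,r})$ is a sum of polynomially many terms $|y^{i-1,q}(v)-y^{i,r}(v)|$, with coefficients $P_{i-1}(q)P_i(r)w(v)$. Let $m$ be twice the number of terms. Let $U$ be the largest coefficient of a nonzero term in an optimal integral table, or $0$ if there is none. Then $U\le\tau$. We may assume that $U$ is known, by trying all candidates and keeping the cheapest result.

By linear programming, find the cheapest fractional table in which all terms with coefficient above $U$ vanish. It costs at most $\tau$. Order the leaves so that every subtree is an interval. In each entry of the table, round every prefix sum of the leaf masses down to a multiple of $1/m$. The masses stay nonnegative, their total stays $k$, and a mass of at least $1$ stays at least $1$.

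The new $y(v)$ is determined by the old values of $y$ at the depth of $v$, and a coefficient depends on $v$ only through its depth. Hence the terms with coefficient above $U$ still vanish. Each $y(v)$ changes by less than $1/m$, so each remaining term adds at most $2U/m$ to the cost. The total increase is at most $U\le\tau$.
\end{proof}

Call a row of integers \emph{balanced} if its entries differ by at most $1$. A \emph{split} of $y$ is a list of integral configurations $z_1,\ldots,z_m$ with average $y$ such that the row $z(v)=(z_1(v),\ldots,z_m(v))$ is balanced for every node $v$. If $y$ serves $r$, then so does every $z_a$.

\begin{lemma}\label{lem:split}
Given a split $z$ of $y$ and a fractional configuration $y'$ whose masses are multiples of $1/m$, one can compute in polynomial time a split $z'$ of $y'$ with $\frac1m\sum_{a=1}^m\|z_a-z'_a\|\le4\|y-y'\|$.
\end{lemma}
\begin{proof}
Write $\delta(v)=m|y(v)-y'(v)|$ and $\Delta(v)=\sum_a|z_a(v)-z'_a(v)|$. We choose the rows of $z'$ from the top down, leaving the row of the root unchanged. Suppose that $z'(v)$ has been chosen, balanced and with sum $my'(v)$. Form the matrix with rows $z(c)$, for the children $c$ of $v$. Its column sums are $z(v)$.

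First correct the sum of each row $c$ to $my'(c)$ in $\delta(c)$ unit steps, each raising a smallest entry or lowering a largest one. The rows stay balanced and nonnegative. The vector $\sigma$ of column sums now has the same total as $z'(v)$, and their $\ell_1$ distance is at most $\Delta(v)+\sum_c\delta(c)$.

Next correct the columns. While $\sigma\ne z'(v)$, choose $a,b$ with $\sigma_a>z'_a(v)$ and $\sigma_b<z'_b(v)$. Then $\sigma_a\ge z'_a(v)+1\ge z'_b(v)>\sigma_b$. So in some row, entry $a$ exceeds entry $b$, necessarily by exactly $1$. Exchange these two entries. This makes two unit changes in the matrix and lowers the $\ell_1$ distance from $\sigma$ to $z'(v)$ by $2$.

Let the final rows be the $z'(c)$. Counting unit changes gives
\[
\sum_c\Delta(c)\le\Delta(v)+2\sum_c\delta(c).
\]
Multiply by the common length of the edges below $v$, and sum over the internal nodes $v$. Since lengths halve and $\Delta(\text{root})=0$, we get $\sum w\Delta\le\frac12\sum w\Delta+2\sum w\delta$, with sums over the non-root nodes. Thus $\sum w\Delta\le4\sum w\delta$, as claimed.
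\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Sample $H$, and let $\OPT_H$ be the optimal online cost on its leaves. Running an optimal algorithm for $d$ on $H$ shows that $\E\OPT_H\le O(\log n)\OPT$. By Lemmas~\ref{lem:table} and~\ref{lem:grid}, we can compute a table $(y^{i,r})$ with denominator $m$ and cost at most $6\OPT_H$. As requests arrive, maintain a split of $y^{i,r_i}$ by Lemma~\ref{lem:split}. The initial split comes from the same lemma, applied to $m$ copies of any integral configuration. Choose $a\in\{1,\ldots,m\}$ uniformly at the start and always occupy $z_a$. Every request is served, and the expected cost in $H$ is at most $24\OPT_H$. The cost in $d$ is no larger.
\end{proof}

\end{document}
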